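# Gessel's two-sided γ-coefficients: a combinatorial interpretation, and positivity for simple permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a combinatorial interpretation of the coefficients in Gessel's γ-expansion of the two-sided Eulerian polynomial, in types A and B. We use it to prove the conjecture of Adin, Bagno, Eisenberg, Reches and Sigron that the two-sided Eulerian polynomial of the simple permutations is γ-positive. The method is to read the slices of the Baril–Vajnovszki permutation code as a weighted walk in the quarter plane.

## 1. Introduction

Let
$$A_n(s,t)=\sum_{\pi\in\mathfrak S_n}s^{\operatorname{des}\pi}\,t^{\operatorname{des}\pi^{-1}}.$$
There is a unique expansion
$$A_n(s,t)=\sum_{2i+j\le n-1}\gamma_{n,i,j}\,(st)^i(s+t)^j(1+st)^{n-1-2i-j}.\tag{1}$$
A polynomial is *γ-positive* if it has such an expansion with nonnegative coefficients.

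A permutation of length $n$ is *simple* if none of its factors of length strictly between $1$ and $n$ consists of a set of consecutive integers. Let $\operatorname{simp}_n(s,t)$ be the sum defining $A_n(s,t)$, restricted to simple permutations.

### Previous results

Gessel conjectured that $\gamma_{n,i,j}\ge0$ (see [3, Conjecture 10.2]). Visontai [13] found a recurrence for these numbers, and Lin [11] used it to prove the conjecture. Lin also proved the type B analogue. The recurrence has coefficients of both signs and involves a division by $n$. To my knowledge, no interpretation of $\gamma_{n,i,j}$ has been found; see [1, §1] and [5, Remark 6.7] on the lack of a combinatorial explanation. Foata and Schützenberger [8] interpreted the sums $\sum_j\gamma_{n,i,j}$.

Adin, Bagno, Eisenberg, Reches and Sigron [1] conjectured that $\operatorname{simp}_n(s,t)$ is γ-positive for all $n$. They showed that this implies Lin's theorem, and verified it for $n\le12$. Let $H(m)$ be the substitution closure of the simple permutations of length at most $m$. They proved γ-positivity for $H(5)$, extending the result of Fu, Lin and Zeng [10] for the separable permutations $H(2)$.

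Recently, Tang and Yan [12] proved γ-positivity of the inverse descent polynomial over permutations with a fixed pinnacle set. That is a one-variable result and does not address either problem above.

### New results

For $\sigma\in\mathfrak S_n$ put $\sigma_0=\sigma_{n+1}=0$. A letter $\sigma_p$, with $1\le p\le n$, is

- a *double ascent* if $\sigma_{p-1}<\sigma_p<\sigma_{p+1}$;
- a *double descent* if $\sigma_{p-1}>\sigma_p>\sigma_{p+1}$;
- a *peak* or a *valley* if it is larger, or respectively smaller, than both neighbours.

Call a double ascent $m$ *inverted* if the letter $m+1$ lies to the left of $m$.

**Theorem A.** *The coefficient $\gamma_{n,i,j}$ is the number of permutations in $\mathfrak S_n$ with no double descents, $i$ descents and $j$ inverted double ascents.*

For example, the permutations in $\mathfrak S_4$ with one descent and no double descents are 1324, 1423, 2134, 2314, 2413, 3124, 3412 and 4123. Only 3124 has an inverted double ascent. This agrees with
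$$A_4=(1+st)^3+7st(1+st)+st(s+t).$$

**Theorem B.** *For every $n\ge1$, the polynomial $\operatorname{simp}_n(s,t)$ is a nonnegative integer combination of the polynomials $(st)^i(s+t)^j(1+st)^{n-1-2i-j}$.*

This settles the conjecture of [1]. Theorem C, in Section 5, interprets the type B coefficients.

### Method

Baril and Vajnovszki [2] control descents and inverse descents together by reading a permutation from left to right and recording its *slices*, the lists of maximal intervals of unused values. The way an interval is cut detects one statistic, and the choice of the next interval detects the other.

We record the numbers of intervals on the two sides of the chosen one. This gives a walk in $\mathbb N^2$, which is a form of the Françon–Viennot history [9]. We put new weights on these walks and show that they sum to $A_n(s,t)$. The weights are invariant under translation, so the walks have a substitution decomposition of their own. This decomposition leads to Theorem B.

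Throughout, $a,b,c$ are indeterminates of degrees $1,1,2$, and $\mathbb N$ contains $0$. *Specializing* means substituting
$$a=1+st,\qquad b=s+t,\qquad c=st,$$
so that $a-b=(1-s)(1-t)$.

## 2. Slices as walks

The *level* of a point $(l,r)\in\mathbb N^2$ is $l+r$. For $k\ge1$, a *$k$-walk* is a nonempty finite sequence of points of $\mathbb N^2$ such that

- the first and last points have level $k-1$;
- all points have level at least $k-1$;
- the levels of consecutive points differ by at most $1$.

Consecutive points need not be lattice neighbours. A step $(l,r)\to(l',r')$ is weighted as follows.

| Step | Weight |
|---|---|
| the level goes up | $1$ |
| the level goes down | $c$ |
| the level is unchanged and $l'\ge l$ | $a$ |
| the level is unchanged and $l'<l$ | $b$ |

The weight $\operatorname{wt}(w)$ of a walk is the product of its step weights, and $|w|$ is its number of points. There are as many up steps as down steps, so $\operatorname{wt}(w)$ has degree $|w|-1$.

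For $\sigma\in\mathfrak S_n$ and $1\le m\le n$, let $U_m$ be the list of maximal intervals of $\{p:\sigma_p\ge m\}$. These are the slices of $\sigma^{-1}$ in the sense of [2], without the labels and the auxiliary value $0$. One interval of $U_m$ contains the position of $m$. Let $l_m$ and $r_m$ be the numbers of intervals to its left and to its right, and put
$$w(\sigma)=\big((l_1,r_1),\dots,(l_n,r_n)\big).$$
For example, $w(3124)=\big((0,0),(1,0),(0,1),(0,0)\big)$, which has weight $bc$.

**Lemma 1.** *The map $w$ is a bijection from the permutations in $\mathfrak S_n$ with no double descents to the $1$-walks with $n$ points. If $\sigma$ has $i$ descents and $j$ inverted double ascents, then $\operatorname{wt}(w(\sigma))=c^ib^ja^{n-1-2i-j}$.*

*Proof.* Both $U_1$ and $U_n$ consist of one interval. For $m<n$, we obtain $U_{m+1}$ by deleting the position of $m$ from its interval.

- If $m$ is a valley, the interval splits in two and the level goes up.
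- If $m$ is a peak, the interval is a singleton and the level goes down.
- If $m$ is a double ascent, the interval loses its left end and remains nonempty, so the level is unchanged.

Thus $w(\sigma)$ is a $1$-walk. In the third case, $m+1$ lies to the left of $m$ exactly when it lies in an interval further left, that is, when $l_{m+1}<l_m$. Since there are no double descents, the number of descents equals the number of valleys. This gives the stated weight.

To invert the map, start with the word consisting of one placeholder $\circ$. For $m=1,\dots,n-1$, replace the $(l_m+1)$st placeholder by $\circ\, m\,\circ$, by $m\,\circ$, or by $m$, according as the $m$th step goes up, keeps its level, or goes down. Replace the last remaining placeholder by $n$.

Just before $m$ is inserted there are $l_m+r_m+1$ placeholders. No two are adjacent, and each eventually becomes a nonempty word in letters at least $m$. They therefore correspond to the intervals of $U_m$. The resulting permutation has no double descents, and the two constructions are mutually inverse. ∎

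For $0\le j\le k-1$, let $f_{k,j}$ be the sum of $\operatorname{wt}(w)x^{|w|}$ over the $k$-walks starting at $(j,k-1-j)$. Put
$$f_k=\sum_{j=0}^{k-1}f_{k,j},\qquad q=\frac1{1-(a-b)x}.$$
All these series lie in $\mathbb Z[a,b,c][[x]]$.

**Lemma 2.** *For $k\ge1$,*
$$f_{k,j}=x\Big(1+a\sum_{i\ge j}f_{k,i}+b\sum_{i<j}f_{k,i}+cf_kf_{k+1}\Big),\tag{2}$$
$$f_{k,j}=q^{-j}f_{k,0},\tag{3}$$
$$(a-bq^k)f_k=(q^k-1)(1+cf_kf_{k+1}).\tag{4}$$

*Proof.* After its first point, a $k$-walk does one of three things. It stops; or it takes a level step into a $k$-walk; or it goes up into a $(k+1)$-walk and then down into a $k$-walk. This gives (2).

Subtracting consecutive instances of (2) gives $f_{k,j}-f_{k,j+1}=(a-b)xf_{k,j}$, which is (3). Since $(a-b)x=1-q^{-1}$, summing (3) and using (2) with $j=0$ gives
$$(a-b)xf_k=(1-q^{-k})f_{k,0}=(1-q^{-k})\,x\,(1+af_k+cf_kf_{k+1}).$$
Multiply by $q^k/x$ and rearrange to obtain (4). ∎

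## 3. Proof of Theorem A

In this section we specialize $a,b,c$ and work in $R=\mathbb Q[[s,t,x]]$. We use the formula of Carlitz, Roselle and Scoville [4]: for $n\ge1$,
$$\frac{A_n(s,t)}{\big((1-s)(1-t)\big)^{n+1}}=\sum_{i,j\ge1}\binom{ij+n-1}{n}s^{i-1}t^{j-1}.\tag{5}$$

The system (4) has at most one solution $(f_k)_{k\ge1}$ in $R$. Indeed, $a-bq^k$ is a unit and $x$ divides $q^k-1$. So two solutions that agree modulo $x^N$ for all $k$ also agree modulo $x^{N+1}$.

To solve the system, define for $k,j\ge0$
$$\alpha_{k,j}=\prod_{m=1}^k\frac{1-q^{j+m}}{1-sq^{j+m}},\qquad Y_k=\sum_{j\ge0}\alpha_{k,j}t^j.$$
These series are suggested by Heine's ${}_2\phi_1$ transformation and by the formulas for $q$-Laguerre moments in [6]. We verify directly the identity that we need.

**Lemma 3.** *For $k\ge1$,*
$$(a-bq^k)Y_k=(1-q^k)(Y_{k-1}+cY_{k+1}).$$

*Proof.* Write $\kappa=q^k$, so that $a-b\kappa=(1-s\kappa)+t(s-\kappa)$. The left side minus the right side is $\sum_{j\ge0}(u_j+v_j)t^j$, where $v_0=0$ and
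$$u_j=(1-s\kappa)\alpha_{k,j}-(1-\kappa)\alpha_{k-1,j},$$
$$v_j=(s-\kappa)\alpha_{k,j-1}-s(1-\kappa)\alpha_{k+1,j-1}\qquad(j\ge1).$$
Put $\xi=q^j$. Both $\alpha_{k,j}/\alpha_{k-1,j}$ and $\alpha_{k+1,j-1}/\alpha_{k,j-1}$ equal $(1-\xi\kappa)/(1-s\xi\kappa)$. Hence
$$u_j=\frac{\kappa(1-s)(1-\xi)}{1-s\xi\kappa}\,\alpha_{k-1,j},\qquad
v_j=-\frac{\kappa(1-s)(1-s\xi)}{1-s\xi\kappa}\,\alpha_{k,j-1}\quad(j\ge1).$$
The first formula gives $u_0=0$. For $j\ge1$ we have $(1-s\xi)\alpha_{k,j-1}=(1-\xi)\alpha_{k-1,j}$, so $u_j+v_j=0$. ∎

The series $Y_k$ is divisible by $x^k$, and $Y_k/x^k$ has constant term $(-1)^kk!$. Thus $-Y_k/Y_{k-1}$ lies in $R$. Dividing the identity of Lemma 3 by $-Y_{k-1}$ shows that these ratios satisfy (4). By uniqueness, $f_k=-Y_k/Y_{k-1}$.

In particular, since $Y_0=1/(1-t)$,
$$f_1=(1-t)\sum_{j\ge1}t^{j-1}\frac{q^j-1}{1-sq^j}
=(1-s)(1-t)\sum_{i,j\ge1}s^{i-1}t^{j-1}(q^{ij}-1).$$
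The coefficient of $x^n$ in $q^N$ is $\binom{N+n-1}{n}\big((1-s)(1-t)\big)^n$. Comparing with (5), we obtain
$$f_1=\sum_{n\ge1}A_n(s,t)x^n.\tag{6}$$
Theorem A now follows from Lemma 1 and the uniqueness of the expansion (1). ∎

**Remarks.** As in Flajolet's theory [7], equations (4) and (6) amount to a continued fraction:
$$\sum_{n\ge1}A_n(s,t)x^n=\cfrac1{d_1-\cfrac{st}{d_2-\cfrac{st}{d_3-\cdots}}},\qquad d_k=\frac{1+st-(s+t)q^k}{q^k-1}.$$

Theorem A does not hold orbit by orbit for the usual valley-hopping action. The orbit $\{3124,3142\}$ contributes $st+s^2t$ to $A_4$, whereas its walk has weight $st(s+t)$.

## 4. Proof of Theorem B

We have $\operatorname{simp}_1=1$, $\operatorname{simp}_2=1+st$ and $\operatorname{simp}_3=0$. For larger $n$ we use the following consequence of the substitution decomposition of permutations, proved in [1, §5]. If $F=\sum_{n\ge1}A_n(s,t)x^n$, then
$$\sum_{n\ge4}\operatorname{simp}_n(s,t)F^n=\frac{F(1-stF^2)}{(1+F)(1+stF)}-x.\tag{7}$$

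Return to independent $a,b,c$ and put $y=f_1=x+\cdots$. Every power series in $x$ over $\mathbb Z[a,b,c]$ is uniquely a power series in $y$ over that ring. Define
$$S=\frac{y(1-cy^2)}{1+ay+cy^2}-x.$$
By (6) and (7), the coefficient $[y^n]S$ specializes to $\operatorname{simp}_n(s,t)$ for $n\ge4$.

If $x$ is given degree $-1$, then $y$ and $S$ are homogeneous of degree $-1$. So $[y^n]S$ is homogeneous of degree $n-1$ in $a,b,c$, and setting $c=1$ merges none of its monomials.

**For the rest of the proof set $c=1$**, and let
$$\mathcal P=\mathbb N[a,b][[y]].$$
It suffices to prove that $S\in\mathcal P$. The set $\mathcal P$ is closed under sums and products, and $1/(1-G)\in\mathcal P$ whenever $G\in y\mathcal P$.

### 4.1. Substitution of walks

A *loop* of a walk $z_1,\dots,z_n$ is an index interval $[i,j]$ such that $z_i=z_j$ and $z_m\ge z_i$ coordinatewise for all $m\in[i,j]$. Its *base* is $z_i$. A walk is *reduced* if all its loops are singletons.

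**Lemma 4.** *The series $f_{k,j}$ equals the sum of $\operatorname{wt}(w)y^{|w|}$ over the reduced $k$-walks starting at $(j,k-1-j)$. In particular, $f_{k,j}\in y\mathcal P$.*

*Proof.* The union of two intersecting loops is a loop. This is clear if they are nested. Otherwise they are $[i,j]$ and $[i',j']$ with $i<i'\le j<j'$. Then $z_{i'}\ge z_i=z_j\ge z_{i'}$, so the bases agree and the union is a loop. It follows that the maximal loops partition the index set.

Contract each maximal loop of a $k$-walk to its base. The result is a $k$-walk with the same starting point. It is reduced, because a non-singleton loop in it would expand to a loop containing several maximal loops. Each contracted loop is a translate of a $1$-walk.

Conversely, take a reduced $k$-walk and replace each point $z$ by the translate by $z$ of an arbitrary $1$-walk. The inserted pieces are loops, so every maximal loop is a union of pieces. A loop that is a union of two or more pieces would contract to a non-singleton loop of the reduced walk. So the pieces are exactly the maximal loops.

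This is a bijection. Weights multiply under it, because translation preserves step weights. Each point of the reduced walk therefore contributes a factor $f_1=y$. ∎

### 4.2. Positivity after division

Define
$$K=1+y(a+f_2),\qquad L=1+y(b+f_2).$$
Both lie in $1+y\mathcal P$. Equation (2) with $k=1$ says that $y=xK$. Hence
$$x=y/K,\qquad K/q=K-(a-b)y=L.\tag{8}$$

The series $1/K$ has negative coefficients. The main step is to show that certain quotients by $K$ nevertheless lie in $\mathcal P$.

**Lemma 5.** *For $k\ge2$, the series $Z_k=f_{k,0}/K$ lies in $y\mathcal P$.*

*Proof.* Put $e_0=(0,k-1)$ and $e_1=(1,k-2)$. Let $w$ be a reduced $k$-walk starting at $e_1$, and let $\omega$ be either empty or a reduced $2$-walk. Form the concatenation
$$e_0,\quad e_0+\omega,\quad w.$$
This is a $k$-walk, and all points of the translate $e_0+\omega$ have level at least $k$.

We claim that it is reduced. A non-singleton loop cannot lie within $e_0+\omega$ or within $w$, since these are reduced. It cannot start at the initial point and end in $e_0+\omega$, since the levels differ. In the remaining case it starts before $w$ and contains the first point $e_1$ of $w$. Its base is then at most $e_1$ coordinatewise and has level at least $k-1$, so the base equals $e_1$. But no point before $w$ equals $e_1$. This proves the claim.

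The pair $(\omega,w)$ is recovered by cutting at the second point of level $k-1$, so the construction is injective. The new walk has weight $a\operatorname{wt}(w)$ if $\omega$ is empty, and $\operatorname{wt}(\omega)\operatorname{wt}(w)$ otherwise. By Lemma 4,
$$f_{k,0}-y(a+f_2)f_{k,1}\in y\mathcal P.$$
By (3) and (8), we have $f_{k,0}=KZ_k$ and $f_{k,1}=LZ_k$. So the last displayed series equals
$$Z_k\big(K-(K-1)L\big)=Z_k\big(1-(K-1)(L-1)\big).$$
Since $(K-1)(L-1)\in y\mathcal P$, we conclude that $Z_k\in y\mathcal P$. ∎

Put $\delta_k=f_{k+1}-f_k$.

**Lemma 6.** *We have $\delta_2=K^2D$ and $\delta_1=KE$, where*
$$D=\sum_{k\ge2}\frac{Z_kf_{k+1,k}}{y}\prod_{m=2}^{k-1}f_mf_{m+1},\qquad E=f_{2,1}+yf_2KD.$$
*Both $D$ and $E$ lie in $\mathcal P$.*

*Proof.* By (2),
$$f_{k,0}/x=1+af_k+f_kf_{k+1}.$$
Multiply this by $f_{k+1}$, multiply the same equation for $k+1$ by $f_k$, and subtract. The result is
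$$\frac{f_{k,0}f_{k+1}-f_{k+1,0}f_k}{x}=\delta_k-f_kf_{k+1}\delta_{k+1}.$$
By (3), the numerator on the left equals $q^{-k}f_{k,0}f_{k+1,0}=f_{k,0}f_{k+1,k}$. Using $x=y/K$, we get
$$\delta_k=\frac{Kf_{k,0}f_{k+1,k}}{y}+f_kf_{k+1}\delta_{k+1}.\tag{9}$$

For $k\ge2$, the first term on the right is $K^2Z_kf_{k+1,k}/y$. Iterating (9) from $k=2$ gives $\delta_2=K^2D$. The iteration converges because $y^2$ divides each $f_kf_{k+1}$.

For $k=1$ we have $f_{1,0}=f_1=y$, and (9) gives $\delta_1=KE$. Positivity follows from Lemmas 4 and 5. ∎

### 4.3. A subtraction-free formula

By the definition of $K$ and Lemma 6,
$$1+ay+y^2=K-y\delta_1=K(1-yE).$$
Therefore
$$S=\frac{y(1-y^2)}{K(1-yE)}-\frac yK=\frac{y^2(E-y)}{K(1-yE)}.\tag{10}$$

It remains to cancel the factor $K$. Multiply (2), for $k=2$ and $j=1$, by $K$:
$$(1+ay+yf_2)f_{2,1}=y\,(1+af_{2,1}+bf_{2,0}+f_2f_3).$$
Since $f_3-f_{2,1}=f_{2,0}+\delta_2$, this becomes
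$$f_{2,1}-y=y(b+f_2)f_{2,0}+yf_2\delta_2=yK\big((b+f_2)Z_2+f_2KD\big).$$
Adding $yf_2KD$ gives $E-y$. Substituting in (10), we obtain
$$\boxed{\,S=y^3\,\frac{(b+f_2)Z_2+f_2(1+K)D}{1-yE}\,}\tag{11}$$
By Lemmas 4, 5 and 6, the series $f_2,K,Z_2,D,E$ all lie in $\mathcal P$. Hence $S\in\mathcal P$, which proves Theorem B. ∎

**Check.** The first terms are
$$f_2=2y+(a+b)y^2+\cdots,\qquad Z_2=y+(ab+2)y^3+\cdots,$$
$$D=y+2by^2+\cdots,\qquad E=y+\cdots.$$
After restoring $c$ by homogeneity, (11) gives
$$S=bc\,y^4+6c^2y^5+(ab^2c+5ac^2+14bc^2)\,y^6+\cdots.$$
This agrees with the values of $\operatorname{simp}_4$, $\operatorname{simp}_5$ and $\operatorname{simp}_6$ in [1, §4].

**Corollary 7.** *The descent polynomial of the simple permutations of length $n$ is γ-positive in the one-variable sense, and hence unimodal. For all $m\ge2$ and $n\ge1$, the two-sided Eulerian polynomial of $H(m)\cap\mathfrak S_n$ is γ-positive, and its γ-coefficients weakly increase with $m$.*

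*Proof.* For the first statement, set $t=1$ in Theorem B.

For the second, partition $\mathfrak S_n$ by the shape of the substitution decomposition tree. By [1, §4], the polynomial of each class is a product of factors of the forms $\operatorname{simp}_\ell(s,t)$, $2(st)^k$ and $(st)^k(1+st)$. By Theorem B, it has a nonnegative expansion in the basis of (1). The sets $H(m)\cap\mathfrak S_n$ are nested unions of these classes. ∎

## 5. Type B

Let $B_n(s,t)$ be the joint distribution of descents and inverse descents on signed permutations of length $n$. Here a descent of $\pi$ is an index $0\le i<n$ with $\pi_i>\pi_{i+1}$, where $\pi_0=0$. We use Gessel's formula, recorded in [13, §4.1]:
$$\frac{B_n(s,t)}{\big((1-s)(1-t)\big)^{n+1}}=\sum_{i,j\ge0}\binom{2ij+i+j+n}{n}s^it^j.\tag{12}$$

Consider walks on the pairs $(h,p)$ with height $h\ge0$ and $0\le p\le2h+1$. The allowed steps from $(h,p)$ are:

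- an *up step* to $(h+1,p')$ with $2\le p'\le2h+3$;
- a *down step* to $(h-1,p')$ with $0\le p'\le2h-1$;
- a *level step* to $(h,p')$ with $1\le p'\le2h+1$, called *rising* if $p'>p$.

**Theorem C.** *The coefficient of $(st)^i(s+t)^j(1+st)^{n-2i-j}$ in the γ-expansion of $B_n(s,t)$ is the number of $n$-step walks from $(0,1)$ to height $0$ with $i$ up steps and $j$ rising level steps.*

*Proof.* Specialize $a,b,c$ and work in $R$. Weight up steps by $cx$, down steps by $x$, rising level steps by $bx$, and other level steps by $ax$. Let $g_{h,p}$ be the total weight of walks from $(h,p)$ that end at height $0$.

Decomposing by the first step gives $g_{h,p}-g_{h,p-1}=(a-b)xg_{h,p}$. So $g_{h,p}=q^pg_h$, where $g_h=g_{h,0}$. For $p=0$ the decomposition reads
$$g_h=[h=0]+x\Big(bg_h\sum_{p=1}^{2h+1}q^p+cg_{h+1}\sum_{p=2}^{2h+3}q^p+g_{h-1}\sum_{p=0}^{2h-1}q^p\Big).$$
Here $[h=0]$ is the indicator of $h=0$, and terms of height $-1$ are zero. With $V_h=(-q)^hg_h/(a-b)$, this becomes
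$$(a-bq^{2h+1})V_h-(1-q^{2h})V_{h-1}-c(1-q^{2h+2})V_{h+1}=[h=0].\tag{13}$$
As in Section 3, this system has at most one solution. We claim that the solution is $V_h=\sum_{j\ge0}\beta_{h,j}t^j$, where
$$\beta_{h,j}=q^j\,\frac{\prod_{m=1}^h(1-q^{2j+2m})}{\prod_{m=0}^h(1-sq^{2j+2m+1})}.$$

Put $\kappa=q^{2h}$ and $\xi=q^{2j}$. For these series, the left side of (13) is $\sum_j(u_j+v_j)t^j$, where
$$u_j=(1-sq\kappa)\beta_{h,j}-(1-\kappa)\beta_{h-1,j},$$
$v_0=0$, and for $j\ge1$
$$v_j=(s-q\kappa)\beta_{h,j-1}-s(1-q^2\kappa)\beta_{h+1,j-1}
=-\frac{\kappa(1-sq)(q-s\xi)}{1-sq\xi\kappa}\,\beta_{h,j-1}.$$

If $h\ge1$, then
$$u_j=\frac{\kappa(1-sq)(1-\xi)}{1-sq\xi\kappa}\,\beta_{h-1,j}.$$
So $u_0=0$. For $j\ge1$ we have $(q-s\xi)\beta_{h,j-1}=(1-\xi)\beta_{h-1,j}$, and hence $u_j+v_j=0$.

If $h=0$, then $u_j=(1-sq)q^j/(1-sq\xi)$. So $u_0=1$, and again $u_j+v_j=0$ for $j\ge1$. This proves the claim.

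Consequently,
$$g_{0,1}=(a-b)qV_0=(1-s)(1-t)\sum_{i,j\ge0}s^it^jq^{2ij+i+j+1}.$$
By (12), its coefficient of $x^n$ is $B_n(s,t)$. ∎

We do not treat type D. We also do not construct a group action whose orbits realize the terms of (1).
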